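\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\e{\epsilon}
\def\bg{\mathbf{g}}
\def\one{\mathbf{1}}

\title{Sparse cocycles and nearly associative extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a $d$-cocycle on a finite group is not a coboundary, how often must it be non-zero? For $d=1$ the answer is half the time, and for $d=2$ it is $2/9$ of the time, a constant familiar from homomorphism testing. In higher degrees, existing methods give a lower bound of about $1/(d+1)!$. We prove a lower bound of $(d+1)!/(d+1)^{d+1}$. This is attained whenever $d+1$ is a prime power, and has the correct exponential order for every $d$. In particular, if an attempt to build a group extension is associative more than $29/32$ of the time, then it can be corrected to a group, and this constant is best possible. The proof replaces discs by partially fixed ones, and uses Morse theory to decide how the vertices should be fixed again.
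\end{abstract}

\section{Introduction}

Let $E$ be a group, let $N$ be a normal subgroup of finite index, and choose one element from each coset of $N$. When the product of two chosen elements is not itself chosen, we say that there is a \emph{carry}. Diaconis, Shao and Soundararajan \cite{DSS} proved that if fewer than $2/9$ of all pairs give rise to a carry, then there is another choice with no carries at all: that is, the extension splits. The digits $-1,0,1$ for the subgroup $3\Z$ of $\Z$ show that the constant cannot be increased. The same constant had earlier been identified by Coppersmith as the point at which the homomorphism test of Blum, Luby and Rubinfeld stops working \cite{BLR,BCLR}.

When $N$ is Abelian the carries form a 2-cocycle on $E/N$, and the theorem says that a 2-cocycle that is usually zero must be a coboundary. There is a corresponding problem in every degree. Let $\kappa_d$ be the largest constant such that, for every finite group and every module, a $d$-cocycle that is non-zero on a proportion less than $\kappa_d$ of its arguments is a coboundary. (In the language of high-dimensional expansion, $\kappa_d$ is the infimum of the $d$-dimensional cosystoles of finite groups.) Then $\kappa_1=1/2$, because the zeros of a 1-cocycle form a subgroup, and $\kappa_2=2/9$. What is $\kappa_d$ in general?

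As far as we know, no further value has been determined, and neither has the rate of decay. The cocycle $x_1x_2\cdots x_d$ on $\Z/2\Z$ shows that $\kappa_d\le 2^{-d}$. In the other direction, the method that Gromov introduced for his overlap theorem \cite{Gromov} gives $\kappa_d\ge 1/(d+1)!$, as we recall below. The later theory of cosystolic expansion \cite{KKL,EK,DD} applies much more generally, but also loses at least a factorial in the degree. One can try to improve Gromov's method by sharpening the filling inequality that it uses at each step. This was done by Matou\v sek and Wagner \cite{MW} and by Kr\'al', Mach and Sereni \cite{KMS}, but the first of these papers also shows that no more than a factor of about $d$ can be gained in that way.

We shall prove that $\kappa_d\ge (d+1)!/(d+1)^{d+1}$, with equality whenever $d+1$ is a prime power. Thus, the sequence continues with $\kappa_3=3/32$ and $\kappa_4=24/625$. For other values of $d$ we do not find $\kappa_d$ exactly, but we show that $\kappa_d=e^{-d+O(\log^2d)}$ in all cases.

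The first new case is a statement about partial associativity, and since it needs no cohomological language we describe it first.

\begin{example}\label{ex:kernel}
Let $G$ be a finite group, let $N$ be a group, and let $\psi:G\to\mathrm{Out}(N)$ be a homomorphism. To try to build an extension from these data, choose for each $g\in G$ an automorphism $\alpha_g$ in the class $\psi(g)$, and for each $g,h\in G$ an element $u(g,h)\in N$ such that $\alpha_g\alpha_h\alpha_{gh}^{-1}$ is conjugation by $u(g,h)$. Then define an operation on $N\times G$ by
\[(x,g)\circ(y,h)=(x\,\alpha_g(y)\,u(g,h),\,gh).\]
This operation is a bijection in each variable separately. Whether three elements satisfy the associative law depends only on their second coordinates, so we may speak of associative triples in $G^3$. For some $\psi$, no choice of $u$ makes all triples associative.
\end{example}

\begin{theorem}\label{thm:assoc}
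In the situation of Example \ref{ex:kernel}, suppose that more than $29/32$ of the triples in $G^3$ are associative. Then there is a function $z$ from $G^2$ to the centre of $N$ such that replacing $u$ by $zu$ turns $\circ$ into a group operation. This can fail if the proportion of associative triples is exactly $29/32$.
\end{theorem}

\subsection{Cocycles, bad simplices, and the main theorem}

Let $G$ be a finite group. We call an element $\bg=(g_0,\dots,g_j)$ of $G^{j+1}$ a \emph{$j$-simplex}, and we write $\partial_i\bg$ for the face obtained by omitting $g_i$. Let $C_j$ be the free Abelian group generated by the $j$-simplices, with boundary map $\partial=\sum_i(-1)^i\partial_i$. Left multiplication of all coordinates makes $C_j$ a free $\Z G$-module. The sequence $\dots\to C_1\to C_0\to\Z\to0$ is exact, where the last non-zero map, the \emph{augmentation}, sends every 0-simplex to 1.

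If $A$ is a $G$-module, then a \emph{$j$-cochain} is a $G$-equivariant homomorphism $f:C_j\to A$. Its coboundary is $\delta f=f\partial$, and it is a \emph{cocycle} if $\delta f=0$. We write $\|f\|$ for the proportion of $j$-simplices on which $f$ is non-zero. One often records $f$ by the function $(x_1,\dots,x_j)\mapsto f(1,x_1,x_1x_2,\dots,x_1\cdots x_j)$, as we did above, and this does not change the density of its support. For all of this see \cite{Brown}.

Throughout the paper $d\ge1$ and
\[\theta_d=\frac{(d+1)!}{(d+1)^{d+1}}.\]
Note that $\theta_d>e^{-d}$, since $\theta_d^{-1}=\prod_{k=1}^d(1+1/k)^k$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, let $A$ be a $G$-module, and let $c$ be a $d$-cocycle with values in $A$. If $\|c\|<\theta_d$, then $c$ is a coboundary.
\end{theorem}

The matching upper bounds come from examples that we give in an appendix.

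\begin{theorem}\label{thm:sharp}
If $d+1$ is a prime power, then some finite group has a $d$-cocycle $c$ with $\|c\|=\theta_d$ that is not a coboundary, and hence $\kappa_d=\theta_d$. For every $d$,
\[e^{-d}<\kappa_d\le e^{-d}(d+1)^{(1+\log_2d)/2}.\]
\end{theorem}

The proof also shows that being a cocycle is a testable property, with a constant that is exponential rather than factorial in the degree. We do not claim that this constant is optimal.

\begin{theorem}\label{thm:test}
For every $(d-1)$-cochain $f$ on a finite group there is a $(d-1)$-cocycle $f'$ with $\|f-f'\|\le(4e)^d\|\delta f\|$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:test} are consequences of a combinatorial statement that does not mention the module. It says that if few enough $d$-simplices are bad, then \emph{every} $d$-simplex can be decomposed into good ones, consistently across common faces.

\begin{theorem}\label{thm:replace}
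Let $B\subset G^{d+1}$ be invariant under left multiplication and have density $\rho<\theta_d$. Then there are $G$-equivariant homomorphisms $T:C_j\to C_j$, for $0\le j\le d$, that commute with $\partial$, preserve the augmentation, and have the following properties.
\begin{enumerate}[(a)]
\item For every $d$-simplex $\bg$, the chain $T\bg$ is a linear combination of simplices that do not belong to $B$.
\item $T\bg=\bg$ for all but a proportion at most $(4e)^d\rho$ of the $(d-1)$-simplices $\bg$.
\end{enumerate}
\end{theorem}

\subsection{Where the constant comes from}

The plan of the proof has a parallel in the work of Gowers and Long on partially associative operations \cite{GL}. They pass from a property of most small cycles to a property of all of them by decomposing an arbitrary cycle into typical ones. They then work through a given complex, replacing one disc at a time by a \emph{partially fixed} disc with the same boundary, whose interior is allowed to vary so that it can be controlled by counting. We use none of their lemmas, but we too replace one disc at a time. A particular simplex may be bad, but if we unfix its vertices, so that each becomes a random element of $G$, then it is bad with probability only $\rho$. Our task is to fix the vertices again, subdividing as necessary, without creating a bad piece.

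Fixing one vertex at a time gives Gromov's argument, which rests on a cone construction also found by Linial, Meshulam and Wallach \cite{LM,MeW}. For each simplex $\bg$ we choose an element $x_\bg\in G$, equivariantly, and we replace each simplex by its barycentric subdivision, with these elements as the barycentres. Define the weight of a $j$-simplex to be the probability that it becomes bad when $d-j$ random elements are appended to it. If we choose the $x_\bg$ in order of increasing dimension, doing at least as well as average each time, then the $(j+1)!$ pieces of a $j$-simplex have total weight at most $(j+1)!\rho$. When $j=d$ the total weight is the number of bad pieces, so we succeed if $\rho<1/(d+1)!$.

To do better, we let a vertex be fixed to any degree between these extremes, by taking it to be an arbitrary probability measure $\nu$. Let $\Phi(\nu)$ be the probability that $d+1$ samples from $\nu$ form a bad simplex. We start with a $d$-dimensional family of measures on which $\Phi$ is about $\rho$, and try to push the whole family down to the set where $\Phi=0$. Such a family can get caught only on critical points of index at most $d$. After a small perturbation, the only such points with $\Phi>0$ turn out to be the uniform measures on the vertices of a single bad simplex, and there $\Phi=\theta_d$. So a family that starts below that level never meets one.

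The idea of obtaining connectivity from a lower bound on all Morse indices is classical: it is how Andreotti and Frankel proved the Lefschetz hyperplane theorem and how Bott proved his periodicity theorem (see \cite{AF} and \cite[\S\S7, 22]{Milnor}). The function $\Phi$ is the Lagrangian of a hypergraph, which goes back to Motzkin and Straus \cite{MS}. The number $\theta_d$ has also appeared before, as the density of the complete $(d+1)$-partite coboundary in \cite{Gromov,MeW} and as the constant in a geometric construction of Bukh, Matou\v sek and Nivasch \cite{BMN}.

We bound the indices in Section \ref{sec:index} and deduce a replacement theorem for discs in Section \ref{sec:discs}. We prove Theorem \ref{thm:replace} in Section \ref{sec:unfix} and derive its consequences in Section \ref{sec:deduce}.

\section{Obtaining many directions of descent}\label{sec:index}

From now on we write $r=d+1$ and $\theta=\theta_d=r!/r^r$. In this section and the next there is no group, just a finite set $V$ and a collection $H$ of subsets of $V$ of size $r$, which we call \emph{edges}.

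\begin{definition}\label{def:phi}
For $\nu\in\R^V$ let
\[\Phi(\nu)=r!\sum_{\sigma\in H}\ \prod_{v\in\sigma}\nu_v.\]
Let $\Delta(V)$ be the simplex of probability measures on $V$, and let
\[I(H)=\{\nu\in\Delta(V):\Phi(\nu)=0\},\qquad U(H)=\{\nu\in\Delta(V):\Phi(\nu)<\theta\}.\]
\end{definition}

If $\nu\in\Delta(V)$, then $\Phi(\nu)$ is the probability that $r$ independent samples from $\nu$ are distinct and form an edge. The set $I(H)$ is the subcomplex of $\Delta(V)$ made up of the faces that contain no edge.

The next lemma is the source of the constant. It uses nothing except that $\Phi$ is homogeneous, is affine in each variable, and has non-negative coefficients. For $S\subset V$ we identify $\R^S$ with the set of vectors in $\R^V$ that vanish outside $S$.

\begin{lemma}\label{lem:hessian}
Let $\nu\in[0,\infty)^V$ have support $S$. Suppose that $|S|>r$ and that $\partial\Phi/\partial\nu_v$ is positive at $\nu$ for every $v\in S$. Then there is an $r$-dimensional subspace of $\R^S$ on which the first derivative $D\Phi(\nu)$ vanishes and the second derivative $D^2\Phi(\nu)$ is negative semidefinite.
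\end{lemma}

\begin{proof}
The hypothesis implies that $\Phi(\nu)>0$. Choose a random edge $\sigma$ with probability proportional to $\prod_{v\in\sigma}\nu_v$. For $v\in S$ let $q_v$ be the probability that $v\in\sigma$. Then $q_v=\nu_v\Phi(\nu)^{-1}\,\partial\Phi/\partial\nu_v>0$, and $\sum_{v\in S}q_v=r$. Define an inner product and a positive semidefinite quadratic form on $\R^S$ by
\[\langle y,y'\rangle=\sum_{v\in S}q_vy_vy'_v,\qquad Q(y)=\E\Big(\sum_{v\in\sigma}y_v\Big)^2.\]
Let $\one$ be the vector with all coordinates equal to 1. If $\xi_v=\nu_vy_v$ for each $v$, then $\Phi(\nu+t\xi)=\Phi(\nu)\,\E\prod_{v\in\sigma}(1+ty_v)$, and therefore
\begin{equation}\label{eq:derivs}
D\Phi(\nu)(\xi)=\Phi(\nu)\langle y,\one\rangle,\qquad D^2\Phi(\nu)(\xi,\xi)=\Phi(\nu)\big(Q(y)-\langle y,y\rangle\big).
\end{equation}

We now calculate the trace of $Q$ with respect to this inner product. Dividing the coordinate vector at $v$ by $\sqrt{q_v}$, for each $v$, gives an orthonormal basis, and $Q$ takes the value 1 on each of its elements. So the trace is $s=|S|$. The vector $r^{-1/2}\one$ is a unit vector on which $Q$ takes the value $r$. It follows that the restriction of $Q$ to the $(s-1)$-dimensional space $\one^\perp$ has trace $s-r$.

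The eigenvalues of this restriction are non-negative and their sum is the positive integer $s-r$, so at most $s-r-1$ of them are greater than 1. Therefore at least $(s-1)-(s-r-1)=r$ of them are at most 1. By \eqref{eq:derivs}, the corresponding eigenvectors give the subspace we want.
\end{proof}

There are two small obstacles to applying Morse theory: the simplex has corners, and Lemma \ref{lem:hessian} gives only semidefiniteness. We remove the first by taking square roots of the coordinates, and the second by bending the simplex slightly. For $\e>0$ let
\[M=\Big\{x\in\R^V:\sum_{v}(x_v^2+\e x_v^4)=1\Big\},\]
which is a closed smooth manifold, and define $F:M\to\R$ by $F(x)=\Phi\big((x_v^2)_{v\in V}\big)$.

\begin{lemma}\label{lem:critical}
Let $x$ be a critical point of $F$ with $0<F(x)<(1+\e)^{-r}\theta$. Then the Hessian of $F$ at $x$ is negative definite on a subspace of dimension $r$.
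\end{lemma}

\begin{proof}
Let $S$ be the support of $x$ and let $\nu_v=x_v^2$. Since $F(x)>0$, the set $S$ contains an edge. Near $x$, squaring the coordinates identifies the submanifold $M\cap\R^S$ with an open subset of
\[L=\Big\{\nu'\in(0,\infty)^S:\sum_{v\in S}\big(\nu'_v+\e(\nu'_v)^2\big)=1\Big\}.\]
At a critical point, the Hessian of the restriction to a submanifold is the restriction of the Hessian. So it is enough to prove the result for the function $\Phi|_L$ at its critical point $\nu$.

There is a Lagrange multiplier $\lambda$ such that
\begin{equation}\label{eq:lagrange}
\partial\Phi/\partial\nu_v=\lambda(1+2\e\nu_v)\qquad\text{for every }v\in S.
\end{equation}
Multiplying by $\nu_v$ and summing gives $r\Phi(\nu)=\lambda\sum_v(\nu_v+2\e\nu_v^2)$, so $\lambda>0$.

Suppose that $|S|=r$. Then $S$ is an edge, and $\nu_v\,\partial\Phi/\partial\nu_v=\Phi(\nu)$ for every $v\in S$. By \eqref{eq:lagrange}, the number $\nu_v(1+2\e\nu_v)$ does not depend on $v$, so all the $\nu_v$ have the same value $t\le1$. Since $rt(1+\e t)=1$, we find that $F(x)=r!\,t^r\ge(1+\e)^{-r}\theta$, contrary to our hypothesis.

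Therefore $|S|>r$, and Lemma \ref{lem:hessian} applies. By \eqref{eq:lagrange}, the tangent space of $L$ at $\nu$ is the kernel of $D\Phi(\nu)$ in $\R^S$. On this space the Hessian of $\Phi|_L$ is the form
\[\xi\mapsto D^2\Phi(\nu)(\xi,\xi)-2\e\lambda\sum_{v\in S}\xi_v^2,\]
which is negative definite on the subspace provided by that lemma.
\end{proof}

\section{Replacement of discs}\label{sec:discs}

We write $D^j$ for the closed $j$-dimensional disc, with the convention that $D^0$ is a point and has empty boundary. We need the following standard result. It is obtained by making a $C^2$-small perturbation between the levels $a$ and $b$ so that the critical points there become non-degenerate, and observing that they then have index at least $r$, so that only cells of dimension at least $r$ are attached. See \cite[\S\S3, 6 and 22]{Milnor}.

\begin{lemma}\label{lem:morse}
Let $F$ be a smooth function on a closed manifold and let $a<b$ be regular values of $F$. Suppose that at every critical point with $a<F<b$, the Hessian is negative definite on a subspace of dimension $r$. Then for $0\le j<r$, every continuous map $(D^j,\partial D^j)\to(\{F\le b\},\{F\le a\})$ is homotopic within $\{F\le b\}$, relative to $\partial D^j$, to a map into $\{F\le a\}$.
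\end{lemma}

Here is our replacement theorem. We think of a disc in $\Delta(V)$ as partially fixed. The conclusion is that if the probability of a bad simplex is below $\theta$ at every point of the disc, and zero on its boundary, then the disc can be replaced by one with the same boundary that uses no bad simplices at all.

\begin{theorem}\label{thm:disc}
Let $0\le j\le d$ and let $\gamma:(D^j,\partial D^j)\to(U(H),I(H))$ be continuous. Then $\gamma$ is homotopic within $U(H)$, relative to $\partial D^j$, to a map into $I(H)$.
\end{theorem}

\begin{proof}
We may assume that $H$ is not empty, so $|V|\ge r$. Let $\eta=1/(2|V|)$. By compactness, the maximum value $\beta$ of $\Phi\circ\gamma$ is less than $\theta$. Choose $\e>0$ such that $\beta<(1+\e)^{-r}\theta$, and define $M$ and $F$ as in the previous section. By Sard's theorem there are regular values $0<a<b$ of $F$ with
\[\beta<b<(1+\e)^{-r}\theta\qquad\text{and}\qquad(1+\e)^ra<r!\,\eta^r.\]

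Define $\pi:M\to\Delta(V)$ by $\pi(x)_v=x_v^2+\e x_v^4$. Its restriction to the non-negative part of $M$ is a homeomorphism onto $\Delta(V)$, and we write $\iota$ for the inverse. Since $x_v^2\le\pi(x)_v\le(1+\e)x_v^2$, we have
\begin{equation}\label{eq:compare}
F\le\Phi\circ\pi\le(1+\e)^rF.
\end{equation}
Therefore $\iota\circ\gamma$ maps $D^j$ into $\{F\le b\}$ and $\partial D^j$ into $\{F=0\}$. By Lemmas \ref{lem:critical} and \ref{lem:morse}, it can be deformed within $\{F\le b\}$, keeping the boundary fixed, into $\{F\le a\}$. Composing this homotopy with $\pi$ and using \eqref{eq:compare}, we obtain a homotopy within $U(H)$, relative to the boundary, from $\gamma$ to a map $\gamma_1$ with $\Phi\circ\gamma_1<r!\,\eta^r$.

It remains to round small coordinates down to zero. For $0\le t\le1$ define $R_t:\Delta(V)\to\Delta(V)$ by
\[R_t(\nu)_v=\frac{\max\{\nu_v-t\eta,0\}}{\sum_w\max\{\nu_w-t\eta,0\}}.\]
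The denominator is at least $1/2$, so $\Phi(R_t\nu)\le2^r\Phi(\nu)$. In particular, $R_t$ maps $I(H)$ to itself. Suppose that $\Phi(\nu)<r!\,\eta^r$. Then $\Phi(R_t\nu)<r!/|V|^r\le\theta$. Also, every edge contains a vertex $v$ with $\nu_v<\eta$, so $R_1\nu\in I(H)$.

Thus, $R_t\circ\gamma_1$ is a homotopy of maps $(D^j,\partial D^j)\to(U(H),I(H))$ from $\gamma_1$ to a map into $I(H)$. By the compression criterion \cite[\S4.1]{Hatcher}, there is then also such a homotopy that keeps the boundary fixed.
\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:disc} is best possible for every $d$. If $V$ is a single edge, then $\Phi\le\theta$ on the whole of $\Delta(V)$, while $I(H)$ is the boundary of $\Delta(V)$.
\end{remark}

\section{Unfixing the simplices of a group}\label{sec:unfix}

In this section we prove Theorem \ref{thm:replace}, so let $B\subset G^{d+1}$ be left invariant with density $\rho<\theta$. The simplices of $G$ are ordered and may have repeated vertices, whereas the edges in Theorem \ref{thm:disc} are sets. We bridge the gap by replacing each vertex of a simplex with a long ordered list of group elements.

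\subsection{The unfixed simplices}

We begin by describing the simplices that will not need to be replaced. These matter only for part (b) of the theorem.

Let $\bg$ be a $j$-simplex, and let $J\subset\{0,\dots,j\}$ and $J'\subset\{0,\dots,d\}$ have the same size. Form a random $d$-simplex by putting the elements $g_i$ with $i\in J$, in order, in the positions $J'$, and putting independent uniformly random elements of $G$ in the other positions. Let $\rho_{J,J'}(\bg)$ be the probability that this simplex belongs to $B$, and let $\rho^*(\bg)$ be the maximum of $\rho_{J,J'}(\bg)$ over all $J$ and $J'$.

\begin{definition}
A $j$-simplex $\bg$ is \emph{typical} if $j\le d-1$ and $\rho^*(\bg)<\theta$.
\end{definition}

Clearly every face and every left translate of a typical simplex is typical.

\begin{lemma}\label{lem:typical}
The proportion of $(d-1)$-simplices that are not typical is at most $(4e)^d\rho$.
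\end{lemma}

\begin{proof}
Each function $\rho_{J,J'}$ has average $\rho$, so by Markov's inequality it is at least $\theta$ on a proportion at most $\rho/\theta\le e^d\rho$ of the simplices. The number of pairs $(J,J')$ is $\sum_k\binom dk\binom{d+1}k=\binom{2d+1}d\le4^d$.
\end{proof}

Since $G$ is finite, we can choose a positive integer $m$ so large that
\begin{equation}\label{eq:m}
\rho+\tfrac1m\tbinom r2<\theta\qquad\text{and}\qquad\rho^*(\bg)+\tfrac1m\tbinom r2<\theta\quad\text{for every typical }\bg.
\end{equation}
Let $P=\{0,1,\dots,m|G|\}$. Let $w_0$ be the identity of $G$, and let $w_1,\dots,w_{m|G|}$ be the sequence obtained by listing the elements of $G$ and repeating the list $m$ times.

For each $j$ let $V_j=\{0,\dots,j\}\times P$, with the lexicographic order. We call the elements $(i,0)$ \emph{roots}. The rest of $\{i\}\times P$ is the union of $m$ intervals, one for each repetition of the list, which we call \emph{blocks}. Let $\omega_i$ be the point mass at the root $(i,0)$, and let $\mu_i$ be the uniform probability measure on $\{i\}\times(P\setminus\{0\})$. These are the fixed and the unfixed versions of the $i$th vertex.

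\begin{definition}
Given a $j$-simplex $\bg$, define a labelling $\ell_\bg:V_j\to G$ by $\ell_\bg(i,p)=g_iw_p$. Let $H_\bg$ be the collection of all sets $\{v_0<\dots<v_d\}\subset V_j$ such that $(\ell_\bg(v_0),\dots,\ell_\bg(v_d))\in B$. Write $\Phi_\bg$, $I_\bg$ and $U_\bg$ for the objects associated with $H_\bg$ by Definition \ref{def:phi}.
\end{definition}

Since $B$ is left invariant, $H_{x\bg}=H_\bg$ for every $x\in G$. The construction is also compatible with faces. The order-preserving bijection from $V_{j-1}$ to $V_j\setminus(\{i\}\times P)$ takes the labelling $\ell_{\partial_i\bg}$ to the restriction of $\ell_\bg$. It therefore embeds $U_{\partial_i\bg}$ in $U_\bg$, and it embeds $I_{\partial_i\bg}$ as a subcomplex of $I_\bg$. We shall treat these embeddings as inclusions.

\begin{lemma}\label{lem:start}
For every $j$-simplex $\bg$, the convex hull of $\mu_0,\dots,\mu_j$ is contained in $U_\bg$. If $\bg$ is typical, then so is the convex hull of $\mu_0,\dots,\mu_j,\omega_0,\dots,\omega_j$.
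\end{lemma}

\begin{proof}
A measure $\nu$ in either convex hull is constant on each block, and gives each block total mass at most $1/m$. Take $r$ independent samples from $\nu$, and begin by revealing only which root or block each of them falls in. If two of them are the same root, then the samples do not form an edge. The probability that two of them lie in the same block is at most $\binom r2/m$.

In every other case the order of the samples has been determined. Those that are roots have the corresponding labels $g_i$, and the labels of the others are independent and uniformly distributed in $G$. So the conditional probability that the samples form an edge is one of the numbers $\rho_{J,J'}(\bg)$, and it is $\rho$ if there are no roots among them. Both statements now follow from \eqref{eq:m}.
\end{proof}

\subsection{Fixing the vertices again}

Let $\Delta^j$ be the standard geometric $j$-simplex, with barycentric coordinates $t_0,\dots,t_j$. We now apply Theorem \ref{thm:disc} to one simplex at a time.

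\begin{proposition}\label{prop:homotopies}
For each $0\le j\le d$ and each $j$-simplex $\bg$ one can choose a continuous map $h_\bg:\Delta^j\times[0,1]\to U_\bg$ in such a way that the following conditions hold.
\begin{enumerate}[(i)]
\item $h_{x\bg}=h_\bg$ for every $x\in G$.
\item If $j\ge1$, then the restriction of $h_\bg$ to the set where $t_i=0$ is $h_{\partial_i\bg}$.
\item $h_\bg(t,0)=\sum_it_i\mu_i$.
\item $h_\bg(t,1)$ belongs to the $j$-skeleton of $I_\bg$.
\item If $\bg$ is typical, then $h_\bg(t,s)=\sum_it_i\big((1-s)\mu_i+s\omega_i\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. If $\bg$ is typical, then we define $h_\bg$ by (v). It takes values in $U_\bg$ by Lemma \ref{lem:start}. Condition (iii) is clear, and (i) and (ii) hold because translates and faces of typical simplices are typical. For (iv), note that $h_\bg(t,1)$ is supported on the $j+1\le d$ roots, which are too few to contain an edge.

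Now choose one simplex $\bg$ from each orbit of $j$-simplices that are not typical. Conditions (ii) and (iii) prescribe $h_\bg$ on
\[D=(\Delta^j\times\{0\})\cup(\partial\Delta^j\times[0,1]).\]
The prescriptions agree where they overlap, by (ii) and (iii) in lower dimensions, and they take values in $U_\bg$ by Lemma \ref{lem:start} and the inductive hypothesis. The set $D$ is a $j$-dimensional disc with boundary $\partial\Delta^j\times\{1\}$, and by (iv) in dimension $j-1$ this boundary is mapped into the $(j-1)$-skeleton of $I_\bg$.

By Theorem \ref{thm:disc}, we can deform this disc within $U_\bg$, keeping its boundary fixed, until it lies in $I_\bg$. By cellular approximation \cite[\S4.1]{Hatcher} we can continue the deformation inside $I_\bg$, still keeping the boundary fixed, until it lies in the $j$-skeleton. Now $\Delta^j\times[0,1]$ is a ball whose boundary is the union of the two discs $D$ and $\Delta^j\times\{1\}$, which meet along their common boundary. So this homotopy gives an extension of $h_\bg$ from $D$ to $\Delta^j\times[0,1]$ that satisfies (iv).

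Finally, set $h_{x\bg}=h_\bg$ for every $x\in G$. Since $H_{x\bg}=H_\bg$ and the faces of $\bg$ satisfy (i), all the conditions hold throughout the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
Let $\bg$ be a $j$-simplex with $j\le d$. By (ii) and (iv), the map $h_\bg(\cdot,1):\Delta^j\to I_\bg$ takes each $k$-dimensional face of $\Delta^j$ into the $k$-skeleton of $I_\bg$. It is therefore cellular, and induces a map of cellular chain complexes. Let $z_\bg$ be the image of the top cell of $\Delta^j$. This is an integer combination of $j$-dimensional faces of $I_\bg$, which we orient using the order on $V_j$. By (ii), if $j\ge1$ then
\begin{equation}\label{eq:boundary}
\partial z_\bg=\sum_i(-1)^iz_{\partial_i\bg}.
\end{equation}

Define $T\bg\in C_j$ by replacing each face $\{v_0<\dots<v_j\}$ that occurs in $z_\bg$ with the simplex $(\ell_\bg(v_0),\dots,\ell_\bg(v_j))$. This substitution commutes with $\partial$, and the labellings are compatible with faces, so \eqref{eq:boundary} gives $\partial T=T\partial$. The map $T$ is equivariant because $z_{x\bg}=z_\bg$ and $\ell_{x\bg}=x\ell_\bg$. It preserves the augmentation because $z_\bg$ is a single vertex when $j=0$.

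A $d$-dimensional face of $I_\bg$ is not an edge of $H_\bg$, so its sequence of labels does not belong to $B$. This proves (a). If $\bg$ is typical, then by (v) the chain $z_\bg$ is the face spanned by the roots, whose labels are $g_0,\dots,g_j$. So $T\bg=\bg$, and (b) follows from Lemma \ref{lem:typical}.
\end{proof}

\section{Obtaining the coboundary}\label{sec:deduce}

What is left is routine homological algebra.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be the set of $d$-simplices on which $c$ is non-zero. It is left invariant because $c$ is equivariant. Let $T$ be given by Theorem \ref{thm:replace}, so that $cT=0$ on $C_d$.

We construct equivariant homomorphisms $s_j:C_j\to C_{j+1}$ for $0\le j\le d$ such that
\[\mathrm{id}-T=\partial s_j+s_{j-1}\partial\qquad\text{on }C_j,\]
where the last term is omitted if $j=0$. Given a $j$-simplex $\bg$, consider the chain $\bg-T\bg-s_{j-1}\partial\bg$. If $j=0$ then it has augmentation zero, and if $j\ge1$ then it has boundary zero by the identity in dimension $j-1$. By exactness it is the boundary of some chain. We take such a chain as $s_j\bg$ for one simplex in each orbit, and extend equivariantly, which is possible because the action is free.

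Since $c\partial=0$, we now have
\[c=c(\mathrm{id}-T)=c\partial s_d+cs_{d-1}\partial=\delta(cs_{d-1}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $\|\delta f\|\ge\theta_d$, then $(4e)^d\|\delta f\|\ge1$ and we may take $f'=0$. Otherwise, apply Theorem \ref{thm:replace} to the support of $\delta f$ and let $f'=fT$. By (a) we have $\delta f'=fT\partial=(\delta f)T=0$, and by (b) we have $\|f-f'\|\le(4e)^d\|\delta f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
We use the following results of Eilenberg and Mac Lane (see \cite{EM} or \cite[Chapter IV, \S\S8--9]{MacLane}). The centre $Z(N)$ is a $G$-module by way of the $\alpha_g$, and the equation
\[\alpha_g(u(h,k))\,u(g,hk)=c(g,h,k)\,u(g,h)\,u(gh,k)\]
defines a 3-cocycle $c$ with values in $Z(N)$. Replacing $u$ by $zu$, where $z:G^2\to Z(N)$, multiplies $c$ by the coboundary of $z$. Moreover, if $|G|>2$ and $A$ is any $G$-module, then every class in $H^3(G,A)$ arises in this way from some $\psi$ and some group $N$, possibly infinite, with centre $A$.

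Expanding the two products shows that a triple $(g,h,k)$ is associative if and only if $c(g,h,k)$ is the identity. So our hypothesis says that $\|c\|<3/32=\theta_3$. By Theorem \ref{thm:main}, we can choose $z$ so that every triple becomes associative. An associative operation that is a bijection in each variable is a group operation.

For the last statement, Lemma \ref{lem:euler} below gives a 3-cocycle $c_0$ on $(\Z/2\Z)^2$ with $\|c_0\|=3/32$ that is not a coboundary. Choose $N$ and $\psi$ that give rise to its class, and adjust $u$ so that $c=c_0$. Then exactly $29/32$ of the triples are associative, and no choice of $z$ makes all of them so.
\end{proof}

\section{Concluding remarks}

The main question we leave open is the exact value of $\kappa_d$ when $d+1$ is not a prime power. In the first such case, Theorem \ref{thm:main} and the construction in the appendix give $5/324\le\kappa_5\le3/128$. We expect the lower bound not to be attained. The natural candidate for an extremal cocycle is the determinant that we use in the appendix, which represents the Euler class of the reduced regular representation of a group of order $d+1$, and \"Ozaydin \cite{Ozaydin} showed that Euler classes of this kind vanish when the order is not a prime power. However, we have not proved that a nearly extremal cocycle has to resemble this one.

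It would also be interesting to know whether the constant in Theorem \ref{thm:test} must grow exponentially. Our proof gives up on every simplex that is not typical, and that may well be wasteful.

\appendix
\section{Sparse cocycles that are not coboundaries}

Here we prove Theorem \ref{thm:sharp}. The non-vanishing result that we need is the one behind the topological Tverberg theorem for prime powers \cite{Ozaydin,Sarkaria}, and we include the short argument.

\begin{lemma}\label{lem:euler}
Let $p$ be a prime, let $G=(\Z/p\Z)^k$, and let $d=|G|-1$. Fix an ordering of $G$, let $(e_g)_{g\in G}$ be the standard basis of $\R^G$, and define
\[c(g_0,\dots,g_d)=\det(e_{g_0},\dots,e_{g_d})\bmod p.\]
Then $c$ is a $d$-cocycle with values in the trivial module $\F_p$, it satisfies $\|c\|=\theta_d$, and it is not a coboundary.
\end{lemma}

\begin{proof}
Left multiplication changes the determinant by the sign of a permutation of order dividing $p$, and this sign is 1 mod $p$. So $c$ is equivariant. Given $g_0,\dots,g_{d+1}$, the square matrix with columns $(1,e_{g_i})$ is singular, because its first row is the sum of the others. Expanding its determinant along that row shows that $\delta c=0$. Also, $c$ is non-zero exactly when $g_0,\dots,g_d$ are distinct, so $\|c\|=\theta_d$.

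Let $X$ be the cell complex with one geometric $j$-simplex for each element of $G^{j+1}$, glued along faces. It is contractible, $G$ acts freely on it, and its cellular chain groups are the $C_j$. Let $W\subset\R^G$ be the $d$-dimensional representation that consists of the vectors with coordinate sum zero. Map $X$ equivariantly to $W$ by sending the vertex $g$ to $e_g-(d+1)^{-1}\one$ and extending affinely over each simplex. This map vanishes somewhere on a simplex only if every element of $G$ is a vertex of that simplex. So it has no zeros on the $(d-1)$-skeleton. On a $d$-simplex with distinct vertices it has exactly one zero, whose sign is the determinant above, and on the other $d$-simplices it has none.

Thus, $c$ is the reduction mod $p$ of the obstruction cocycle of a section of the vector bundle $X\times_GW$ over $X/G$. Up to sign, it therefore represents the mod $p$ Euler class of this bundle, which for $p=2$ means the top Stiefel--Whitney class \cite[\S12]{MilnorStasheff}.

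If $p=2$, then $W$ is the sum of the non-trivial real characters of $G$. By the Whitney product formula, the class is a product of non-zero linear forms in $H^*(G,\F_2)=\F_2[x_1,\dots,x_k]$. If $p$ is odd, then $W$ is the underlying real representation of a sum of $d/2$ non-trivial complex characters. The class is then a product of non-zero linear forms in the polynomial subring $\F_p[y_1,\dots,y_k]$ of $H^*(G,\F_p)$ that is generated by the first Chern classes of characters. In both cases it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The first statement follows from Lemma \ref{lem:euler} and Theorem \ref{thm:main}, and the latter also gives $\kappa_d\ge\theta_d>e^{-d}$.

For the upper bound, write $d=\sum_{i=1}^n(q_i-1)$, where each $q_i\ge2$ is a power of 2, chosen greedily. Each step at least halves what remains, so $n\le1+\log_2d$. Let $c_i$ be the cocycle of Lemma \ref{lem:euler} on the elementary Abelian group $G_i$ of order $q_i$, written as a function of $q_i-1$ variables. Define a function $c$ of $d$ variables in $G_1\times\dots\times G_n$ as follows: split the variables into consecutive intervals of lengths $q_1-1,\dots,q_n-1$, apply $c_i$ to the $G_i$-coordinates of the $i$th interval, and multiply the results. This is the standard formula for the cross product of the $c_i$. So $c$ is a cocycle, and by the K\"unneth theorem over $\F_2$ it is not a coboundary.

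The factors depend on disjoint sets of variables. Using the inequality $q!\le e\sqrt q\,(q/e)^q$, we obtain
\[\|c\|=\prod_{i=1}^n\frac{q_i!}{q_i^{q_i}}\le\prod_{i=1}^n\sqrt{q_i}\,e^{-(q_i-1)}\le e^{-d}(d+1)^{n/2}.\qedhere\]
\end{proof}

\end{document}
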